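\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Exact Crossover from Universal to Quasi-One-Dimensional Transport\\ in a Disordered $d$-wave Superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero-temperature transport problem for nodal quasiparticles in a two-dimensional $d$-wave superconductor whose impurities have a finite range and change both the local potential and the local nodal velocities. Scattering between adjacent nodes is neglected. At any disorder strength, the quantum transmission of a wide sample obeys Ohm's law for a classical conductor built from the velocities alone. For statistically isotropic disorder we obtain the bulk conductivity in closed form, in terms of a single one-point average. For independent impurities of concentration $n_i$ it is $\sigma=(e^2/\pi^2\hbar)\coth[\operatorname{artanh}(v_1/v_F)+n_iA]$, where $A$ is an explicit area that measures how much one impurity distorts the Dirac cone. This formula connects the universal conductivity to a quasi-one-dimensional regime with $\sigma\propto1/n_i$.
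\end{abstract}

\maketitle

The residual heat conductivity of the cuprates is widely used to measure the ratio of the Fermi velocity $v_F$ to the gap slope $v_1$ at the nodes. The method rests on the prediction that low-temperature transport does not depend on the impurity concentration~\cite{Lee,Durst}, which agrees with data on Zn-doped YBCO near optimal doping~\cite{Taillefer}. Other measurements do show a dependence on disorder. It has been attributed to electronic inhomogeneity~\cite{Sun} and to magnetism induced by the impurities~\cite{Andersen}.

Balatsky, Rosengren and Altshuler~\cite{BRA} proposed that universality fails when the impurities have a finite range $\lambda$. From a bubble diagram with a momentum cutoff and no vertex corrections they obtained $\sigma\propto(v_F/v_1)[1+(\gamma\lambda/2v_1)^2]^{-1/2}$, where $\gamma$ is the quasiparticle damping. For enough unitary scatterers this gives a quasi-one-dimensional regime with $\sigma\propto1/n_i$. Later work pointed the other way. A smooth potential acts on the nodes as a gauge field~\cite{NTW}. It leaves unchanged both the Dirac conductivity~\cite{Ludwig} and the transmission between electrodes~\cite{Schuessler,Asboth2}. An extended defect, however, also changes the nodal velocities. The wave functions for such disorder have been studied numerically in Ref.~\cite{Ghorashi}, where the universal heat conductivity is listed as valid for this case too. To our knowledge no nonperturbative formula for the conductivity with velocity disorder has been given.

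In this letter we derive such a formula, with both kinds of disorder present at arbitrary strength. The conductivities are defined by transmission between contacts at $T\to0$, and scattering between adjacent nodes is omitted.

(i)~Describe the local Dirac cone by the complex number $\mu=e^{2i\varphi}(v_>-v_<)/(v_>+v_<)$. Here $v_>$ and $v_<$ are its principal velocities, and $\varphi$ is the angle of its fast axis from the nodal direction. We show that for \emph{any statistically isotropic} field $\mu(\mathbf r)$ the charge conductivity along a nodal direction and the heat conductivity, per layer, are
\begin{equation}
\sigma=\frac{e^2}{\pi^2\hbar}\,\frac{|1+\langle\mu\rangle|^2}{1-|\langle\mu\rangle|^2},\qquad
\frac{\kappa}{T}=\frac{2k_B^2}{3\hbar}\,\frac{1+|\langle\mu\rangle|^2}{1-|\langle\mu\rangle|^2}.
\label{general}
\end{equation}
The formula for $\kappa$ also allows backscattering between opposite nodes. For independent round impurities Eq.~(\ref{general}) becomes
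\begin{equation}
\sigma=\frac{e^2}{\pi^2\hbar}\coth(\beta+n_iA),\qquad
\frac{\kappa}{T}=\frac{2k_B^2}{3\hbar}\coth 2(\beta+n_iA),
\label{main}
\end{equation}
where $\tanh\beta=v_1/v_F$ and the area $A$ is given in Eq.~(\ref{A}). These expressions are exact at every concentration. They show that the $1/n_i$ regime exists, and that it is caused by the distortion of the cone. The potential plays no part in it.

(ii)~The derivation rests on an \emph{exact Ohm's law}, which holds in each realization of the disorder. The quantum transmission per node is $1/\pi$ times the conductance of a classical film. There is no correction in a simply connected sample, and only an exponentially small one in a wide cylinder.

(iii)~For a class of impurities that need not be round, we prove that the formula for $\sigma$ in Eq.~(\ref{main}) holds within an explicit factor. The factor does not depend on $n_i$ or $v_1/v_F$, and it tends to one for weak impurities.

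We set $\hbar=1$ in the derivations and take the $x$ axis along a nodal direction. The linearized Bogoliubov Hamiltonian is
\begin{equation}
H=\tau_3\left(\tfrac12\{v_F^j(\mathbf r),\hat k_j\}+U(\mathbf r)\right)
+\tau_1\left(\tfrac12\{v_1^j(\mathbf r),\hat k_j\}+V(\mathbf r)\right),
\label{ham}
\end{equation}
where $\tau_i$ are Nambu matrices and $\hat k_j=-i\partial_j$. In the clean crystal $\mathbf v_F=v_F\hat{\mathbf x}$ and $\mathbf v_1=v_1\hat{\mathbf y}$, with $v_1<v_F$. A local change of the gap amplitude rescales $\mathbf v_1$. A local difference between the two nearest-neighbor hoppings turns $\mathbf v_F$.

The potentials $U$ and $V$ are arbitrary Hermitian $N\times N$ matrices. The case $N=1$ with constant velocities and $V=0$ is the linearized model of Ref.~\cite{BRA}. The case $N=2$ describes two opposite nodes with backscattering~\cite{note1}. All coefficients are smooth, and $\mathbf v_F\times\mathbf v_1>0$. We assume that the ensemble is tetragonal, so that the second pair of nodes is statistically a copy of the first, turned by $90^\circ$.

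Put $\mathbf a=\mathbf v_F+i\mathbf v_1$, and define
\begin{equation}
\mu=\frac{a_x+ia_y}{a_x-ia_y},\qquad
\hat s=\frac{\mathbf v_F\mathbf v_F^{T}+\mathbf v_1\mathbf v_1^{T}}{\mathbf v_F\times\mathbf v_1}
=\frac{1}{1-|\mu|^2}\begin{pmatrix}|1+\mu|^2&2\operatorname{Im}\mu\\ 2\operatorname{Im}\mu&|1-\mu|^2\end{pmatrix}.
\label{s}
\end{equation}
This $\mu$ is the number introduced in (i), and its clean value is $e^{-2\beta}$. The matrix $\hat s=\hat s(\mu)$ has unit determinant. It will be the local conductivity of the classical film.

In a suitable eigenbasis of $\tau_2$, with $\Psi=(\psi,\chi)$, the zero-energy equation splits into
\begin{equation}
D\psi=0,\qquad D^\dagger\chi=0,\qquad
D=-i\left(\mathbf a\cdot\nabla+\tfrac12\nabla\cdot\mathbf a\right)+U+iV.
\label{D}
\end{equation}
The quasiparticle current is $2\operatorname{Re}(\mathbf a\,\chi^\dagger\psi)$. We attach ideal contacts to the whole boundary, as in Refs.~\cite{Tworzydlo,Asboth1}. Their channels are the eigenvectors of the normal current. With $a_n=\mathbf a\cdot\mathbf n$ and $\mathbf n$ the outward normal, the outgoing ($+$) and incoming ($-$) amplitudes are
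\begin{equation}
c_\pm=\frac{a_n\psi\pm|a_n|\chi}{\sqrt{2|a_n|}} .
\label{c}
\end{equation}
The outward current is $|c_+|^2-|c_-|^2$. Since current is conserved, $c_-$ determines $c_+$, and this defines the scattering matrix.

Let ${\cal T}=\operatorname{Tr}t^\dagger t$ be the total transmission between two contacts. The heat conductance is $\pi^2k_B^2T/3h$ times the sum of ${\cal T}$ over both pairs of nodes. The charge conductance is the current collected in one contact per unit voltage on the other, with the superconductor grounded~\cite{Asboth1,Asboth2}. For it we assume that there is no backscattering, and that the contacts are normal to $x$ and have clean velocities. The right-moving channels of one node on the $x$ axis are then electrons at both contacts, and those of the opposite node are holes. The channels of the other two nodes are neutral. The charge conductance is therefore $(2e^2/h){\cal T}$, with ${\cal T}$ evaluated for $N=1$.

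We first solve Eq.~(\ref{D}) for a fixed sample, shaped as a smooth disk or as a cylinder. Two known theorems are needed.

The first is the existence of isothermal coordinates~\cite{AIM}. There is an orientation-preserving diffeomorphism $w(\mathbf r)$, smooth up to the boundary, with $\mathbf a\cdot\nabla w=0$. It maps a disk onto $|w|\le1$. It maps a cylinder onto $0\le\operatorname{Re}w\le1/g$, with $w$ identified with $w+i$, for some $g>0$. We can write $\mathbf a=\rho\,(\partial_yw,-\partial_xw)$ with a nowhere vanishing function $\rho$. If $J$ is the Jacobian of $w$, then $\mathbf v_F\times\mathbf v_1=|\rho|^2J$ and $\mathbf a\cdot\nabla=2i\rho J\,\partial_{\bar w}$. For real $u$ it follows that
\begin{equation}
\int\nabla u\cdot\hat s\,\nabla u\;d^2r=\int|\nabla_wu|^2\,d^2w .
\label{energy}
\end{equation}
Thus the classical film is uniform and isotropic in the $w$ plane. In particular, $g$ is the classical conductance between the ends of the cylinder.

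The second theorem is Donaldson's~\cite{Donaldson}. Take a holomorphic vector bundle over a compact Riemann surface with nonempty boundary. Every smooth Hermitian metric given over the boundary extends to a smooth Hermitian metric whose Chern connection is flat.

Our operator $D$ is a nonzero multiple of $\partial_{\bar w}$ plus a matrix, so it defines such a bundle. We choose $|\rho|$ times the unit matrix as the boundary metric. A parallel orthonormal frame of the flat connection is then an invertible matrix $\Phi(\mathbf r)$ such that
\begin{equation}
D\Phi=0\ \text{ in the sample},\qquad R=|\rho|^{1/2}\Phi\ \text{ is unitary on the boundary}.
\label{Phi}
\end{equation}
On the disk $\Phi$ is single valued. On the cylinder, going once around multiplies $\Phi$ on the right by a constant unitary matrix. We choose the frame so that this matrix is $\operatorname{diag}(e^{2\pi i\alpha_j})$. For $N=1$ and constant velocities, Eq.~(\ref{Phi}) is the gauge transformation used in Refs.~\cite{Schuessler,Asboth2}.

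The identity $\chi^\dagger D\Phi-(D^\dagger\chi)^\dagger\Phi=-i\nabla\cdot(\mathbf a\,\chi^\dagger\Phi)$ shows that $D^\dagger\chi=0$ exactly when $\rho\chi^\dagger\Phi$ is analytic in $w$. The general solution of Eq.~(\ref{D}) is therefore
\begin{equation}
\psi=\Phi f_+,\qquad \chi=\bar\rho^{-1}(\Phi^\dagger)^{-1}f_-,
\label{sol}
\end{equation}
with $f_+$ analytic in $w$ and $f_-$ analytic in $\bar w$. Let $\dot w$ be the derivative of $w$ with respect to arc length along the positively oriented boundary. Then $a_n=\rho\dot w$, and Eq.~(\ref{c}) becomes
\begin{equation}
c_\pm=\frac{\rho}{|\rho|}\,R\,\sqrt{\frac{|\dot w|}{2}}\left(\frac{\dot w}{|\dot w|}f_+\pm f_-\right).
\label{cw}
\end{equation}
The bracket is the expression for a clean isotropic sample in the $w$ plane. The prefactor consists of a local unitary matrix and the Jacobian of the boundary parametrization. It does not change the transmission probability between any two parts of the boundary. This extends the conformal mapping method for clean graphene~\cite{conformal} to Eq.~(\ref{ham}). We now treat the two geometries.

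1) \emph{Disk.} On $w=e^{i\theta}$, the term $ie^{i\theta}f_+$ contains the harmonics $e^{in\theta}$ with $n\ge1$, and $f_-$ contains those with $n\le0$. The scattering matrix is $+1$ on the first set and $-1$ on the second. For $\theta\ne\theta'$ its kernel has modulus $1/(\pi|e^{i\theta}-e^{i\theta'}|)$. The transmission between two separated arcs $I$ and $I'$ is thus
\begin{equation}
{\cal T}_{II'}=\frac{N}{\pi^2}\int_I\int_{I'}\frac{d\theta\,d\theta'}{|e^{i\theta}-e^{i\theta'}|^2}=\frac N\pi\,g_{II'} .
\label{disk}
\end{equation}
Here $g_{II'}$ is the classical current collected in $I'$ when $I$ is at unit voltage and the rest of the boundary is grounded. The last equality follows from Eq.~(\ref{energy}) and the normal derivative of the Poisson kernel.

2) \emph{Cylinder.} Let $\mathbf e_j$ be the unit vectors in $\mathbb C^N$, and put $p=2\pi(n-\alpha_j)$ with $n$ an integer. The choice
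\[
f_+=-iB\,e^{pw}\,\mathbf e_j,\qquad f_-=C\,e^{-p\bar w}\,\mathbf e_j
\]
makes Eq.~(\ref{sol}) single valued. On each edge the functions $(\rho/|\rho|)|\dot w|^{1/2}e^{ip\operatorname{Im}w}R\,\mathbf e_j$ form an orthonormal basis, labeled by $n$ and $j$. In this basis
\[
\sqrt2\,c_\pm=-B\pm C\ \ \text{(left edge)},\qquad
\sqrt2\,c_\pm=Be^{p/g}\pm Ce^{-p/g}\ \ \text{(right edge)}.
\]
For $B=e^{-p/g}$ and $C=e^{p/g}$ nothing comes in from the right, and the transmission probability is $1/\cosh^2(p/g)$. Poisson summation over $n$ gives
\begin{equation}
{\cal T}=\sum_{j,n}\frac{1}{\cosh^2[2\pi(n-\alpha_j)/g]}
=\frac{Ng}{\pi}+g^2\sum_{j=1}^N\sum_{l=1}^\infty\frac{l\cos2\pi l\alpha_j}{\sinh(\pi lg/2)} .
\label{cyl}
\end{equation}
The potentials enter only through the phases $\alpha_j$. For large $g$ the last term is $O(Ng^2e^{-\pi g/2})$, uniformly in $U$ and $V$. Equations (\ref{disk}) and (\ref{cyl}) establish (ii).

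We next pass to the bulk. Let $\mu(\mathbf r)$ be a stationary ergodic field with $|\mu|\le\mu_0<1$. We use the homogenization theorem~\cite{JKO}. It states that for almost every realization, the classical conductances of growing samples of fixed shape tend to those of a uniform film with a constant tensor $\hat s_*$. This tensor has two characterizations, in which $\mathbf E$ denotes a stationary, square-integrable, curl-free field. First, $\langle\hat s\mathbf E\rangle=\hat s_*\langle\mathbf E\rangle$ whenever $\hat s\mathbf E$ is free of divergence. Second, $\mathbf e\cdot\hat s_*\mathbf e$ is the minimum of $\langle\mathbf E\cdot\hat s\mathbf E\rangle$ subject to $\langle\mathbf E\rangle=\mathbf e$.

For a cylinder of length $L$ along $x$ and circumference $W$, we therefore have $g\to s_*^{xx}W/L$ as $L\to\infty$ at fixed $W/L$~\cite{note2}. We define the conductivities as $L/W$ times the conductances, and let $W/L\to\infty$ after $L\to\infty$. The last term of Eq.~(\ref{cyl}) then disappears. Adding the contributions of the nodes, we find
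\begin{equation}
\sigma=\frac{e^2}{\pi^2\hbar}\,s_*^{xx},\qquad
\frac\kappa T=\frac{k_B^2}{3\hbar}\operatorname{tr}\hat s_* .
\label{bulk}
\end{equation}

It remains to compute $\hat s_*$. With $z=x+iy$, the equation $\mathbf a\cdot\nabla w=0$ reads $\partial_{\bar z}w+\mu\,\partial_zw=0$. Consider stationary fields with the norm $\|X\|^2=\langle|X|^2\rangle$. Let $S$ multiply the component with wave vector $\mathbf q\ne0$ by $(q_x-iq_y)/(q_x+iq_y)$, and annihilate constants. Then $\partial_{\bar z}S=\partial_z$ and $\langle SX\rangle=0$. By ergodicity, $\|SX\|^2=\|X\|^2-|\langle X\rangle|^2$.

Since $\|S\mu\|\le\mu_0<1$ as an operator, the equation $F=1-S(\mu F)$ is solved by a convergent Neumann series~\cite{AIM,ARST}. The form $dw=F\,dz-\mu F\,d\bar z$ is closed, and so it defines a solution $w$ in the whole plane. Its mean gradient is that of $z-\mu_*\bar z$, where
\begin{equation}
\mu_*=\langle\mu F\rangle=\sum_{k=0}^\infty(-1)^k\,\langle\mu\,(S\mu)^k\,1\rangle .
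\label{series}
\end{equation}
From $\|F\|^2=1+\|\mu F\|^2-|\mu_*|^2$ and $\|F\|\ge1$ we get $1-|\mu_*|^2\ge1-\mu_0^2$. Hence $|\mu_*|\le\mu_0$.

Write $w=w_1+iw_2$. The equation $\mathbf a\cdot\nabla w=0$ is equivalent to
\[
\hat s\nabla w_1=(\partial_yw_2,-\partial_xw_2),\qquad
\hat s\nabla w_2=(-\partial_yw_1,\partial_xw_1).
\]
Both currents are free of divergence. On averaging, we see that the same relations hold for the mean gradients, with $\hat s_*$ in place of $\hat s$. They also hold with $\hat s(\mu_*)$, because $z-\mu_*\bar z$ solves the equation with constant coefficient $\mu_*$. The two mean gradients are linearly independent, so
\begin{equation}
\hat s_*=\hat s(\mu_*).
\label{eff}
\end{equation}
In particular $\det\hat s_*=1$, as required by Keller--Dykhne duality~\cite{Dykhne}.

We now assume statistical isotropy. By this we mean that the moments $\langle\mu(\mathbf r_0)\cdots\mu(\mathbf r_k)\rangle$ do not change when the points are rotated together. This is a condition on the spatial pattern of the disorder. The cones themselves may be strongly aligned.

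Multiply the symbol of $S$ by a smooth radial function, with values in $[0,1]$, that vanishes near $\mathbf q=0$ and $\mathbf q=\infty$. The resulting operator has norm at most one and tends strongly to $S$ as the cutoff is removed. It is a convolution with an integrable kernel $K(\mathbf r)$, equal to $e^{-2i\arg z}$ times a radial function. Up to its sign, the $k$th term of Eq.~(\ref{series}) is therefore the limit of
\begin{equation}
\int d^2r_1\cdots d^2r_k\;K(-\mathbf r_1)K(\mathbf r_1-\mathbf r_2)\cdots K(\mathbf r_{k-1}-\mathbf r_k)\,
\langle\mu(0)\mu(\mathbf r_1)\cdots\mu(\mathbf r_k)\rangle .
\label{term}
\end{equation}
Rotate all the integration variables by an angle $\omega$. The average is unchanged, while the product of the kernels acquires the factor $e^{-2ik\omega}$. Since $\omega$ is arbitrary, the integral vanishes for every $k\ge1$. Only the first term of the series is left:
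\begin{equation}
\mu_*=\langle\mu\rangle .
\label{mean}
\end{equation}
Together with Eqs.~(\ref{bulk}) and (\ref{eff}), this proves Eq.~(\ref{general}). The case $\langle\mu\rangle=0$ of Eq.~(\ref{mean}) is Dykhne's result for an untextured polycrystal~\cite{Dykhne}. We are not aware of an earlier statement of the general case~\cite{note3}.

To describe impurities, let their positions $\mathbf r_m$ form a Poisson process of density $n_i$, and take
\begin{equation}
\mu(\mathbf r)=\exp\Big\{-2\beta+2\sum_m\big[\,i\nu_m\phi(\mathbf r-\mathbf r_m)-\zeta(\mathbf r-\mathbf r_m)\big]\Big\}.
\label{imp}
\end{equation}
Each impurity turns the cone by the angle $\nu_m\phi$, with independent equiprobable signs $\nu_m=\pm1$. It also reduces the anisotropy by an amount set by $\zeta\ge0$. The profiles $\phi$ and $\zeta$ are smooth radial functions that vanish for $r>\lambda$, and they may have any magnitude. This field is ergodic and isotropic, and $|\mu|\le e^{-2\beta}$. The Poisson average is $\langle\mu\rangle=e^{-2(\beta+n_iA)}$, with
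\begin{equation}
A=\frac12\int d^2r\,\big(1-e^{-2\zeta}\cos2\phi\big),\qquad 0\le A\le\pi\lambda^2 .
\label{A}
\end{equation}
This proves Eq.~(\ref{main}). For $v_1\ll v_F$ it has three regimes:

1) For $n_iA\ll v_1/v_F$ we recover the universal values $\sigma=e^2v_F/\pi^2\hbar v_1$ and $\kappa/T=(k_B^2/3\hbar)(v_F/v_1+v_1/v_F)$~\cite{Lee,Durst}. The first correction is linear in $n_i$.

2) For $v_1/v_F\ll n_iA\ll1$ the gap slope drops out:
\begin{equation}
\sigma\simeq\frac{e^2}{\pi^2\hbar\,n_iA},\qquad \frac\kappa T\simeq\frac{k_B^2}{3\hbar\,n_iA}.
\label{q1d}
\end{equation}
This is the quasi-one-dimensional regime. Each impurity adds a series resistance that stays finite as $v_1\to0$. For $A\sim\lambda^2$ it has the scaling $1/(n_i\lambda^2)$ anticipated in Ref.~\cite{BRA}.

3) For $n_iA\gg1$ the effective cone is isotropic and $\kappa/T\to2k_B^2/3\hbar$. Because $\det\hat s_*=1$, this value is a lower bound for every ergodic ensemble in our model, isotropic or not.

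As an illustration take $v_1/v_F=0.1$, so that $\sigma$ is halved at $n_iA\simeq0.1$. Suppose that each impurity turns the cone by $0.3$~rad within a radius of three lattice constants. Then $A\simeq2.5$ unit cells, and the halving occurs at a concentration of about $4\%$. The profiles of a real defect would have to come from a microscopic calculation.

Equation~(\ref{general}) covers other ensembles just as easily. If the rotation angle is an isotropic Gaussian field of zero mean, $n_iA$ is replaced by $\langle\varphi^2\rangle$. If only the gap slope fluctuates, the ratio $v_F/v_1$ in the universal formulas is replaced by
\begin{equation}
\Big\langle\frac{v_F}{v_F+v_1(\mathbf r)}\Big\rangle\Big/\Big\langle\frac{v_1(\mathbf r)}{v_F+v_1(\mathbf r)}\Big\rangle .
\end{equation}
A local suppression of the gap slope thus raises the conductivity. If only the potential is random, $A=0$ for every $\lambda$, in agreement with Ref.~\cite{Asboth2}.

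We finally prove (iii). Take Eq.~(\ref{imp}) with $\phi=0$ and a profile $\zeta(\mathbf r)>0$ that need not be round. We require $\zeta$ and its derivatives to decay exponentially, and we define the range $\lambda$ by the condition $|\partial_y\zeta|\le\zeta/\lambda$. Put $\zeta_0=\max\zeta$ and $\delta=\lambda^{-1}\max_y\int\zeta\,dx$. Then, for all $n_i$ and $\beta>0$,
\begin{equation}
\frac{1}{1+2\zeta_0}\;\le\;\frac{s_*^{xx}}{\coth(\beta+n_iA)}\;\le\;\big(1+\delta^{2/3}\big)^2 .
\label{bounds}
\end{equation}

In this case $\hat s=\operatorname{diag}(1/\epsilon,\epsilon)$, where $\epsilon=\tanh b$ and $b=\beta+\sum_m\zeta(\mathbf r-\mathbf r_m)$. The function $\epsilon$ is convex in $\mu=e^{-2b}$ and concave in $b$. Jensen's inequality, together with $1-e^{-x}\ge x/(1+x)$, gives
\begin{equation}
\tanh(\beta+n_iA)\le\langle\epsilon\rangle\le\tanh\langle b\rangle\le(1+2\zeta_0)\tanh(\beta+n_iA).
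\label{jensen}
\end{equation}
A uniform trial field shows that $s_*^{yy}\le\langle\epsilon\rangle$, and $\det\hat s_*=1$ implies $s_*^{xx}\ge1/s_*^{yy}$. This proves the lower bound.

For the upper bound we use the trial field $\nabla(x-Q)$, where
\[
Q(x,y)=\int_0^\infty dt\;e^{-\eta Y_t},\qquad Y_t=\int_{x-t}^x\epsilon(x',y)\,dx',
\]
and $\eta>0$ is a parameter. We have $\partial_xQ=1-\eta\epsilon Q$ and $|\partial_y\epsilon|\le\epsilon/\lambda$. The field $Q$ and its first derivatives are stationary and bounded. Averaging $\partial_x(Q^2)$ and $\partial_x[(\partial_yQ)^2]$, we obtain
\[
\eta\langle\epsilon Q^2\rangle=\langle Q\rangle,\qquad
\langle\epsilon(\partial_yQ)^2\rangle=-\langle(\partial_y\epsilon)\,Q\,\partial_yQ\rangle .
\]
By the Cauchy--Schwarz inequality, the second relation gives $\langle\epsilon(\partial_yQ)^2\rangle\le\lambda^{-2}\langle\epsilon Q^2\rangle$. Therefore
\begin{equation}
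s_*^{xx}\le\eta^2\langle\epsilon Q^2\rangle+\langle\epsilon(\partial_yQ)^2\rangle
\le\big[1+(\eta\lambda)^{-2}\big]\,\eta\langle Q\rangle .
\label{trial}
\end{equation}

To bound $\langle Q\rangle$, first keep only the impurities in a large bounded region. Adding one at $\mathbf r'$ raises $Y_t$ by an amount $d(\mathbf r')$ between $0$ and $\lambda\delta$. Since $\tanh$ is increasing and concave, both $d$ and $e^{-\eta Y_t}$ decrease when further impurities are added. By the Harris--FKG inequality, two decreasing functions of a Poisson process have nonnegative covariance~\cite{LastPenrose}. Hence
\[
\frac{\partial\langle e^{-\eta Y_t}\rangle}{\partial n_i}
=-\int d^2r'\,\big\langle e^{-\eta Y_t}\big(1-e^{-\eta d}\big)\big\rangle
\le-\frac{\eta}{1+\eta\lambda\delta}\,\langle e^{-\eta Y_t}\rangle\,\frac{\partial\langle Y_t\rangle}{\partial n_i}.
\]
We integrate from $n_i=0$ and then let the region grow to the whole plane. The result is $\langle e^{-\eta Y_t}\rangle\le\exp[-\eta t\langle\epsilon\rangle/(1+\eta\lambda\delta)]$, so that $\eta\langle Q\rangle\le(1+\eta\lambda\delta)/\langle\epsilon\rangle$. The choice $\eta\lambda=\delta^{-1/3}$ in Eq.~(\ref{trial}), combined with Eq.~(\ref{jensen}), completes the proof of Eq.~(\ref{bounds}).

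The same bounds hold for impurities that only turn the cone, by angles $h_m\zeta(\mathbf r-\mathbf r_m)$, if the $h_m$ are independent with the Lorentzian density $1/[\pi(1+h^2)]$. Indeed, $\langle e^{2ihx}\rangle=e^{-2x}$ for $x\ge0$, as in Lloyd's model~\cite{Lloyd}. All the moments in Eq.~(\ref{term}) then agree with those of the ensemble just treated, and so does $\mu_*$.

The results are exact for Eq.~(\ref{ham}), and their limits are those of that Hamiltonian. It omits the curvature of the spectrum. It also omits scattering between adjacent nodes, which is weak for smooth impurities but is expected to localize the quasiparticles at long enough distances~\cite{Senthil}. The limit $T\to0$ is taken before the sample is made large. We have not calculated the microwave conductivity discussed in Ref.~\cite{BRA}, which is a different response function and has large vertex corrections for extended scatterers~\cite{Durst}.

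To summarize, zero-energy transport of nodal quasiparticles reduces exactly to a classical conduction problem, and that problem has a closed solution for isotropic disorder. What remains universal is the determinant of the conductivity tensor of each node. The velocity ratio that a transport experiment measures is fixed by $\langle\mu\rangle$, and it can be much smaller than the ratio in the clean crystal. Impurities that turn or round the Dirac cone produce a quasi-one-dimensional $1/n_i$ law once $n_iA$ exceeds $v_1/v_F$. The full crossover is given by Eq.~(\ref{main}).

\begin{thebibliography}{99}
\bibitem{note1} Time reversal makes the velocities at opposite nodes equal and opposite. Conjugating the spinor of the second node by $\tau_2$ makes them equal. A backscattering term $U_{2k_0}\tau_3$ then becomes $-iU_{2k_0}\tau_1$, an off-diagonal element of $V$. If $\mathbf v_F\times\mathbf v_1<0$ for a pair of nodes, conjugation by $\tau_3$ reverses the sign.
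\bibitem{note2} The cylinder is cut from the infinite medium. In a layer of fixed width, the coefficients are interpolated smoothly so as to be periodic in $y$ and clean at the contacts, with $|\mu|$ bounded away from one. The area fraction of this layer tends to zero, so it does not affect the homogenized limit.
\end{thebibliography}

\end{document}
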